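# Dominant Hamiltonians: optimal regularity and optimal rates

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kaloshin and Zhang proved that the slow system at a dominant resonance is approximated, geometrically and variationally, by its strong subsystem. They assumed a $C^r$ perturbation with $r>n+4(d-m)+4$ and used a specially chosen lattice basis. We prove the geometric statement for $C^2$ perturbations and the variational statement for continuous ones, in every dimension and for every adapted basis. We also obtain dimension-free rates of approximation. Examples show that the rates are optimal and that $C^2$ cannot be replaced by any $C^r$ with $r<2$.

## 1. Setting and previous results

Consider $H_0(p)+\varepsilon H_1(\theta,p,t)$ with $(\theta,t)\in\mathbb T^{n+1}$. Fix $p_0$ and put
$$Q=\partial^2H_0(p_0),\qquad \omega=\partial H_0(p_0),\qquad f=H_1(\cdot,p_0,\cdot).$$
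Assume $D_0^{-1}\le Q\le D_0$.

Write $k=(\bar k,k^0)\in\mathbb Z^n\times\mathbb Z$. Let $\Lambda^{st}\subset\Lambda\subset\mathbb Z^{n+1}$ be irreducible lattices of ranks $1\le m<d\le n$ that contain no nonzero vector with $\bar k=0$. Put
$$\ell=d-m,\qquad M=\min\{|k|_\infty:\ k\in\Lambda\setminus\Lambda^{st}\}.$$
A basis $k_1,\dots,k_d$ of $\Lambda$ is *adapted* if $k_1,\dots,k_m$ is a basis of $\Lambda^{st}$. It defines angles $\varphi_i=k_i\cdot(\theta,t)$. Write $\varphi=(\varphi^{st},\varphi^{wk})\in\mathbb T^m\times\mathbb T^\ell$ and $\mathrm{pr}\,\varphi=\varphi^{st}$.

Let $[f]_\Lambda$ be the average of the translates of $f$ over the annihilator of $\Lambda$ in $\mathbb T^{n+1}$. This operation keeps exactly the Fourier modes in $\Lambda$. Define
$$U(\varphi)=-[f]_\Lambda,\qquad V(\varphi^{st})=-[f]_{\Lambda^{st}},\qquad W=U-V\circ\mathrm{pr},$$
$$S=(\bar k_i\cdot Q\bar k_j)_{i,j}=\begin{pmatrix}A&B\\B^T&S_{wk}\end{pmatrix}.$$
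The *slow* and *strong* Lagrangians are
$$L=\tfrac12v\cdot S^{-1}v+U,\qquad L_{st}=\tfrac12v^{st}\cdot A^{-1}v^{st}+V.$$
Their Euler–Lagrange vector fields are $X$ and $X_{st}$.

**Previous results.** The Main Result of Kaloshin–Zhang [KZ], made precise in their Theorems 2.1–2.4, fixes $\Lambda^{st}$ and assumes $H_1\in C^r$ with $r>n+4\ell+4$. For a suitable adapted basis, as $M\to\infty$:

1. After a change of the weak variables, $X$ converges to the trivial extension of $X_{st}$, and normally hyperbolic cylinders persist.
2. Weak KAM solutions of $L$ accumulate on those of $L_{st}$. This has consequences for Mañé sets, Aubry sets, barriers and rotation vectors.

Related reductions appear in Cheng–Xue [CX] and, for $n=2$, in [KZ2]. I know of no later work that removes the dimension-dependent threshold or finds the optimal rates. My account of the later literature is from memory. Theorem numbers and exponents from [KZ] refer to the arXiv version.

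**What is new.** Put $q=r-n-2\ell-4$. The following table compares the two results.

| | [KZ] | This paper |
|---|---|---|
| Adapted basis | specially chosen | arbitrary |
| Regularity, geometric part | $r>n+2\ell+6$ | $C^2$ |
| Regularity, variational part | $r>n+4\ell+4$ | $C^0$ |
| Error in the strong component of $X$ | $M^{-(q-1)}$ | $M^{-(r-1)}$ |
| Error in the rescaled Jacobian | $M^{-(q-2)/3}$ | $M^{-(r-2)/2}$ |
| Displacement of the cylinder | $o(1)$ | $M^{-(r-1)}$ |
| Error in the $\alpha$-function | $M^{-q}$ | $M^{-r}$ |
| Oscillation of solutions in $\varphi^{wk}$ | $M^{-(q/2-\ell)}$ | $M^{-(r/2+1)}$ |
| Distance to the strong solution (hyperbolic case, $r>2$) | $o(1)$ | $M^{-(r/2+1)}$ |

All six new rates are optimal. The last two assume that $p_0$ lies on the resonance, which is the dynamically meaningful case. Without that assumption we obtain $M^{-r/2}$. Nothing is claimed here about the Arnold diffusion conjecture itself.

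## 2. Statements

Fix any adapted basis. Put $\Sigma=S_{wk}-B^TA^{-1}B$. On the universal cover use the coordinates
$$x=A^{-1/2}\varphi^{st},\qquad y=\Sigma^{-1/2}(\varphi^{wk}-B^TA^{-1}\varphi^{st}).$$
Block inversion of $S$, as in [KZ, Lemma 4.2], gives
$$L=\tfrac12|\dot x|^2+V(x)+\tfrac12|\dot y|^2+W(x,y).\tag{1}$$
Norms and derivatives for the slow and strong systems refer to these coordinates. For a fixed strong basis, the resulting norm on the strong variables is equivalent to the standard one.

Let $E_M(g)$ be the uniform distance from $g$ to the trigonometric polynomials with frequencies $|k|_\infty<M$. For $f\in C^j$ put
$$\delta_j=\max_{|\nu|=j}E_M(\partial_\theta^\nu f).$$
The approximation theorems of Weierstrass and Jackson give
$$\delta_j\to0\ \text{ as }M\to\infty\ \text{ if }f\in C^j,\qquad \delta_j\le C_{n,r}\|f\|_{C^r}M^{j-r}\ \text{ if } r\ge j.\tag{2}$$
For noninteger $r$, $C^r$ is the Hölder class.

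Constants $C$ depend only on $n$ and $D_0$. In statements about $C^r$ rates they may also depend on $r$ and on bounds for $\|f\|_{C^r}$ and $|\omega|$. **They do not depend on either lattice or on the basis.** Constants $K$ may also depend on the strong system and on the objects specified in it.

### Geometric results

**Theorem 1.**

(a) If $f\in C^1$, the strong component of $X$ differs from $X_{st}$ by at most $C\delta_1$.

(b) Let $f\in C^2$, and let $\delta\in(0,1]$ satisfy $\delta\ge\max(\delta_1,\delta_2)$. Keep the strong variables and take $\eta=(\delta^{1/4}y,\delta^{-1/4}\dot y)$ as weak variables. The transformed field $\tilde X$ satisfies
$$\sup\|D\tilde X-D(X_{st},0)\|\le C\sqrt\delta .$$
Its weak component is bounded by $C\sqrt\delta\,(1+|\eta|)$.

Thus, for $f\in C^2$, we get $\tilde X\to(X_{st},0)$ in $C^1$ on compact sets as $M\to\infty$.

Write $\mathfrak m(G)=\|G^{-1}\|^{-1}$. An invariant manifold $N$ of a flow is *normally hyperbolic* if it has a continuous invariant splitting $E^s\oplus TN\oplus E^u$ with bounded projections, and some time-$T$ map $g$ satisfies, at every point of $N$,
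$$\|Dg|_{E^s}\|\le\tfrac12\min\{1,\mathfrak m(Dg|_{TN})\},\qquad \mathfrak m(Dg|_{E^u})\ge2\max\{1,\|Dg|_{TN}\|\}.\tag{3}$$
If $N$ is a point, the terms involving $TN$ are omitted. No bunching condition is imposed.

**Theorem 2.** Let $f\in C^2$. Let $N\subset T\mathbb T^m$ be a compact connected $C^1$ normally hyperbolic invariant manifold of $X_{st}$. It may have boundary, in which case assume it is $C^2$. Let $N_0\subset N\setminus\partial N$ be compact.

There are a neighbourhood $\mathcal O$ of $N_0$ and constants $\delta_*,K>0$, depending only on $n,D_0,X_{st},N,N_0$, with the following property. If $\delta_1,\delta_2\le\delta_*$, there is a $C^1$ embedding $\iota:N\times T\mathbb T^\ell\to T\mathbb T^d$ such that:

- the strong component of $\iota(b,\cdot)$ is within $K\delta_1$ of $b$;
- the image of $\iota$ is a normally hyperbolic invariant manifold of a $C^1$ field that equals $X$ on $\mathcal O\times T\mathbb T^\ell$;
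- the image contains every full orbit of $X$ that stays in $\mathcal O\times T\mathbb T^\ell$.

In particular, the image is weakly invariant under $X$ over $N_0$. If $\partial N=\emptyset$, taking $N_0=N$ gives a manifold invariant under $X$.

### Variational results

For $c\in\mathbb R^d$, let $-\alpha(c)$ be the limit, as $t\to\infty$, of $t^{-1}\inf_\gamma\int_0^t(L-c\cdot v)$. Put
$$\mathbb A(\gamma)=\int\bigl(L-c\cdot v+\alpha(c)\bigr)(\gamma,\dot\gamma)\,dt.$$
Let $h^t(z,z')$ be the minimum of $\mathbb A$ over curves from $z$ to $z'$ in time $t$. The Peierls barrier is $h=\liminf_{t\to\infty}h^t$. A *weak KAM solution* is a continuous function fixed by all the operators
$$\mathcal L^tu(z')=\min_z\,[u(z)+h^t(z,z')].$$
For such $u$, the *defect* $\mathbb A(\gamma|_{[a,b]})-u(\gamma(b))+u(\gamma(a))$ is nonnegative. A curve is *calibrated* if its defect vanishes on every interval.

The projected Mañé set $\mathcal N$ is the union of all curves defined on $\mathbb R$ and calibrated by some solution. The projected Aubry set is $\mathcal A=\{z:h(z,z)=0\}$. Its static classes are defined by $h(z,z')+h(z',z)=0$.

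Put
$$\bar c=c^{st}+A^{-1}Bc^{wk},\qquad \hat c=\Sigma^{1/2}c^{wk}.$$
Objects with subscript $st$ belong to $(L_{st},\bar c)$. Let $\Delta$ be the diameter of a fibre of $\mathrm{pr}$ in the metric $|dy|$. With $\Omega=\max(1,|\omega|_1)$, we sometimes impose the resonance and separation condition
$$k\cdot(\omega,1)=0\ \text{ for all }k\in\Lambda,\qquad M\ge\Omega\sum_{i\le m}|k_i|_\infty.\tag{R}$$
Lemma 7 shows that $\Delta$ is bounded for a fixed strong basis, and that $\Delta\le C/M$ under (R).

**Theorem 3.** Let $f$ be continuous, $c$ arbitrary, and $u$ a weak KAM solution for $(L,c)$. Put $\underline u=\min_{\varphi^{wk}}u$.

(a) $\bigl|\alpha(c)-\alpha_{st}(\bar c)-\frac12|\hat c|^2\bigr|\le2\delta_0$.

(b) $0\le u-\underline u\circ\mathrm{pr}\le6\Delta\sqrt{\delta_0}$.

(c) $\|\mathcal L^t_{st}\underline u-\underline u\|_\infty\le4t\delta_0$ for all $t>0$.

(d) Let $\mu$ be a $c$-minimizing measure and $\rho^{st}=\int v^{st}d\mu$. Then $|\int\dot y\,d\mu-\hat c|^2\le8\delta_0$, and for every $c'\in\mathbb R^m$,
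$$\alpha_{st}(c')\ge\alpha_{st}(\bar c)+(c'-\bar c)\cdot\rho^{st}-4\delta_0.$$

(e) If $f\in C^r$ with $r>0$ and (R) holds, then on every fibre $u$ has oscillation at most $CM^{-1-r/2}$ and Lipschitz constant at most $CM^{-r/2}$.

(f) Suppose $V\in C^2$, $\delta_0\le1/8$, and the Aubry set of $(L_{st},\bar c)$ is one hyperbolic equilibrium or one periodic orbit hyperbolic in its energy level. Let $u_{st}$ be the strong solution, which is unique up to a constant. Then
$$\operatorname{osc}(u-u_{st}\circ\mathrm{pr})\le6\Delta\sqrt{\delta_0}+K\delta_0\log(1/\delta_0).$$
Under (R), for $f\in C^r$ with $r>2$, this is $O(M^{-1-r/2})$.

**Theorem 4.** Fix $d$ and the strong basis. Consider slow systems with arbitrary adapted bases such that
$$M_i\to\infty,\qquad Q_i\to Q,\qquad f_i\to f\text{ in }C^0,\qquad \bar c_i\to\bar c.$$
Here $st$ refers to the limiting strong system.

(a) Every sequence of weak KAM solutions $u_i$ with $u_i(0)=0$ is precompact in $C^0(\mathbb T^d)$. Every limit has the form $u_*\circ\mathrm{pr}$, where $u_*$ is a strong weak KAM solution.

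(b) If $z_i\in\mathcal N_i$ and $\mathrm{pr}\,z_i\to x$, then $x\in\mathcal N_{st}$.

(c) Suppose $(u-u')(\mathcal A_{st})$ has empty interior for all strong solutions $u,u'$. If $z_i\in\mathcal A_i$ and $\mathrm{pr}\,z_i\to x$, then $x\in\mathcal A_{st}$.

(d) If $\mathcal A_{st}$ is one static class, $z_i\in\mathcal A_i$ and $\mathrm{pr}\,z_i\to x$, then $h_i(z_i,\cdot)\to h_{st}(x,\mathrm{pr}\,\cdot)$ uniformly.

(e) Limits of the strong rotation vectors of $c_i$-minimizing measures belong to $\partial\alpha_{st}(\bar c)$.

The hypothesis in (c) is the Mather disconnectedness condition of [FFR]. It replaces the assumption of finitely many static classes in [KZ]. Indeed, any two solutions satisfy
$$|(u-u')(a)-(u-u')(b)|\le h(a,b)+h(b,a).\tag{4}$$
So the hypothesis holds whenever the space of static classes, with this metric, has zero one-dimensional Hausdorff measure. This covers countably many classes. By [FFR] it is automatic if $m\le2$ and $V\in C^2$, or if $m=3$ and $V\in C^{3,1}$.

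### Optimality

**Theorem 5.** For all $1\le m<d\le n$ there are examples satisfying (R), with a fixed analytic strong system and $M\to\infty$, which show the following.

(a) Each of the six rates in the table is attained, up to a constant factor, by a family bounded in $C^r$. Here $r\ge1$ for the first rate, $r>2$ for the second, third and sixth, and $r>0$ otherwise.

(b) For a single $f\in\bigcap_{r<2}C^r$, the conclusion of Theorem 2 fails, and no change of the weak variables gives uniform convergence of the Jacobians. For a single $f\in\bigcap_{r<1}C^r$, the strong component of $X$ does not converge to $X_{st}$. All slow systems in these examples are analytic.

## 3. Two lemmas and the proof of Theorem 1

In [KZ], derivatives are lost by summing Fourier coefficients and by inverting basis matrices. The first lemma avoids both operations.

**Lemma 6.** We have $\|W\|_\infty\le2\delta_0$. If $f\in C^j$ with $j=1,2$, then $\|D^jW\|_\infty\le C\delta_j$. If $f\in C^r$ with $0<r<1$, the $r$-Hölder seminorm of $W$ is at most $C$.

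*Proof.* Put $\mathcal Pg=[g]_\Lambda-[g]_{\Lambda^{st}}$. This is a difference of two averages of translations. Hence it commutes with derivatives and has norm at most $2$, both for the uniform norm and for Hölder seminorms.

By the definition of $M$, the operator $\mathcal P$ annihilates every trigonometric polynomial with frequencies $|k|_\infty<M$. Therefore
$$\|\partial^\nu_\theta\mathcal Pf\|_\infty\le2E_M(\partial_\theta^\nu f).$$

Let $\bar P$ be the matrix with columns $\bar k_1,\dots,\bar k_d$, and put $J=Q\bar PS^{-1}$. Since $S=\bar P^TQ\bar P$, we have
$$\bar P^TJ=I,\qquad J^TQ^{-1}J=S^{-1}.$$
The first identity gives $W(\varphi)=-\mathcal Pf(J\varphi,0)$. The second gives
$$|J\varphi|^2\le D_0\,\varphi\cdot S^{-1}\varphi=D_0(|x|^2+|y|^2).$$
So $W(x,y)$ is $-\mathcal Pf$ composed with a linear map of norm at most $\sqrt{D_0}$. ∎

**Lemma 7.** We always have $\Delta\le\frac\ell2\sqrt{D_0}\prod_{i\le m}|\bar k_i|_2$. Under (R), we have $\Delta\le\ell\sqrt{D_0}\,\Omega/M$.

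*Proof.* A fibre is $\mathbb R^\ell/\Sigma^{-1/2}\mathbb Z^\ell$, so $\Delta$ is the covering radius of $\Sigma^{-1/2}\mathbb Z^\ell$. The transference theorem [Ba] states that the covering radius of a rank-$\ell$ lattice, times the length of a shortest nonzero dual vector, is at most $\ell/2$.

The dual lattice is $\Sigma^{1/2}\mathbb Z^\ell$. For $l\in\mathbb Z^\ell\setminus\{0\}$ put $k=\sum_jl_jk_{m+j}$. Then
$$l\cdot\Sigma l=\min_{a\in\mathbb R^m}(a,l)\cdot S(a,l)\ge D_0^{-1}\tau^2,$$
where $\tau$ is the Euclidean distance from $\bar k$ to the span of $\bar k_1,\dots,\bar k_m$.

The Gram determinant of $\bar k_1,\dots,\bar k_m,\bar k$ is a positive integer. Hence $\tau\prod_{i\le m}|\bar k_i|_2\ge1$, which gives the first bound.

Under (R), every $k'\in\Lambda\setminus\Lambda^{st}$ satisfies $|\bar k'|_\infty\ge M/\Omega$. Rounding the coefficients $a_i$ to integers gives
$$\tau\ge \frac M\Omega-\frac12\sum_{i\le m}|k_i|_\infty\ge \frac M{2\Omega},$$
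which gives the second bound. ∎

**Proof of Theorem 1.** By (1), $\ddot x=V_x+W_x$. So (a) follows from Lemma 6.

For (b), write $\eta=(\eta_1,\eta_2)$. The weak equations are
$$\dot\eta_1=\delta^{1/2}\eta_2,\qquad\dot\eta_2=\delta^{-1/4}W_y(x,\delta^{-1/4}\eta_1).$$
The nonzero blocks of $D\tilde X-D(X_{st},0)$ are
$$W_{xx},\quad\delta^{-1/4}W_{xy},\quad\delta^{1/2}I,\quad\delta^{-1/4}W_{yx},\quad\delta^{-1/2}W_{yy}.$$
Both claims follow from $\|DW\|_\infty+\|D^2W\|_\infty\le C\delta$. ∎

## 4. Proof of Theorem 2

The method is the classical one of invariant cones [Fe, HPS]. We give the argument because the weak factor is noncompact and varies with $\Lambda$.

Work on the universal cover, with $z=(x,\dot x)$ and with $\eta$ from Theorem 1 for $\delta=\delta_*$. The field has the form $(X_{st}(z)+P,R)$, where
$$|P|\le C\delta_1,\qquad\|DP\|+\|DR\|\le C\sqrt{\delta_*}.$$
All auxiliary objects are chosen on $T\mathbb T^m$ and then lifted. Estimates near the lift of $N$ are therefore uniform.

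**Step 0: the tube and the boundary.** Choose a bundle $F$ complementary to $TN$ and as smooth as $N$. For small $\rho$, let
$$\mathcal T_\rho=\{b+\xi:\ b\in N,\ \xi\in F_b,\ |\xi|\le\rho\},\qquad\beta(b+\xi)=b.$$
If $\partial N=\emptyset$, put $X'=X_{st}$ and $\chi=1$.

Otherwise extend $N$, $F$ and $\beta$ slightly past the boundary. Let $\tau$ be a $C^2$ defining function of $\partial N$ in $N$. Choose a $C^1$ field $Y$ that is tangent to $N$, vanishes near $N_0$, and satisfies $d(\tau\circ\beta)Y=1$ on $\beta^{-1}(\partial N)$. Put
$$\psi=d(\tau\circ\beta)X_{st},\qquad X'=X_{st}-(\psi-\psi\circ\beta)Y.$$
The boundary $\partial N$ is invariant, so $\psi=0$ there. Hence the $C^1$ field $X'$ is tangent to $\beta^{-1}(\partial N)$.

On $N$ we have $X'=X_{st}$, and $DX'-DX_{st}$ vanishes on $TN$ and takes values in $TN$. So the new linearized flow is block triangular on $TN\oplus E^s$ and on $TN\oplus E^u$, with the old diagonal blocks. By (3), the linear graph transform gives invariant complements of $TN$ in both bundles. Thus $N$ is normally hyperbolic for $X'$, and from now on $E^s,E^u$ denote its bundles. Choose a cutoff $\chi(z)$ equal to $1$ near $N_0$ and to $0$ near $\beta^{-1}(\partial N)$.

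In both cases, cut off $X'$ away from $N$ and put $\mathcal X=(X'+\chi P,R)$. This field is globally Lipschitz. Its orbits cannot leave a thin tube through $\beta^{-1}(\partial N)$.

Let $g$ and $G$ be the time-$T$ maps of $X'$ and $\mathcal X$. Take $T$ so large that (3) holds with $\frac14,4$ in place of $\frac12,2$. By Gronwall's inequality, the strong components of the two flows differ by $O(\delta_1)$ for $|t|\le T$. Also, $DG^{\pm1}-Dg^{\pm1}\oplus I\to0$ uniformly as $\delta_*\to0$.

**Step 1: an orbit over every base point.** Let $\Pi^s_b,\Pi^u_b$ be the projections of the splitting. Put $\Pi^h=\Pi^s+\Pi^u$ and $E^h=E^s\oplus E^u$. A point $p=(b+\xi,\eta)$ is determined by its *base* $(b,\eta)$ and its *height* $\zeta(p)=\Pi^h_b\xi$. These are continuous coordinates, and $|\zeta|$ is comparable to $|\xi|$.

Short chords of $N$ are almost tangent to $N$. Taylor's formula therefore gives, as $|\zeta(p)|+\delta_1\to0$,
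$$\begin{aligned}\beta(G^{\pm1}p)&=g^{\pm1}(b)+O(|\zeta(p)|+\delta_1),\\ \zeta(G^{\pm1}p)&=Dg^{\pm1}(b)\zeta(p)+o(1)|\zeta(p)|+O(\delta_1).\end{aligned}\tag{5}$$

Fix a base $(b_0,\eta_0)$. Let $(a_j)_{j\in\mathbb Z}$ be any sequence in $\mathbb R^{2m}$ with $|a_j|\le\rho$. Define points $p_j$ recursively by two rules:

- $p_j$ has base $(b_j,\eta_j)$ and height $\zeta_j=\Pi^h_{b_j}a_j$;
- for $\pm j\ge0$, the pair $(b_{j\pm1},\eta_{j\pm1})$ is the base of $G^{\pm1}p_j$.

Define $\Theta_j:E^h_{b_j}\to E^h_{b_{j+1}}$ by
$$\Theta_j=\Pi^s_{b_{j+1}}Dg(b_j)\Pi^s_{b_j}+\Pi^u_{b_{j+1}}Dg(b_j)\Pi^u_{b_j}.$$
For small $\rho+\delta_1$, this map is invertible and close to $Dg(b_j)|_{E^h}$. It contracts $E^s$ by $\frac12$ and expands $E^u$ by $2$. Put
$$r_j=\begin{cases}\zeta(Gp_j)-\Theta_j\zeta_j,&j\ge0,\\ \zeta_{j+1}-\Theta_j\zeta(G^{-1}p_{j+1}),&j<0.\end{cases}$$
By (5), $|r_j|\le o(1)\rho+O(\delta_1)$.

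The equation $a'_{j+1}=\Theta_ja'_j+r_j$ has a unique bounded solution with $a'_j\in E^h_{b_j}$. Its stable and unstable parts are geometric series summed from $-\infty$ and from $+\infty$. Hence
$$\sup_j|a'_j|\le K_1\bigl(o(1)\rho+\delta_1\bigr).$$
Take $\rho=2K_1\delta_1$ and $\delta_*$ small. Then $a\mapsto a'$ maps the product of the closed $\rho$-balls into itself. It is continuous in the product topology, because the series converge uniformly and each term depends continuously on finitely many $a_j$.

The Schauder–Tychonoff theorem gives a fixed point. At this point $a_j=\zeta_j$, and the equations say exactly that $Gp_j=p_{j+1}$. Thus over every base there is a point whose full $G$-orbit stays in $\mathcal T_{K\delta_1}\times\mathbb R^{2\ell}$.

**Step 2: uniqueness.** Let $\Pi^c$ be the projection onto $TN\oplus\mathbb R^{2\ell}$. Fix $\vartheta\in(0,1)$ so small that no nonzero $v\in F_b$ satisfies both inequalities
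$$|\Pi^uv|\le\vartheta(|\Pi^cv|+|\Pi^sv|),\qquad|\Pi^sv|\le\vartheta(|\Pi^cv|+|\Pi^uv|).\tag{6}$$
Choose $\rho_2$ small, then $\rho_1\ll\rho_2$, and then $\delta_*$ small. Let $\mathcal M$ be the closed set of points whose full $G$-orbit stays in $\mathcal T_{\rho_1}\times\mathbb R^{2\ell}$.

We claim that $p'-p$ satisfies (6) at $\beta(p)$ whenever $p,p'\in\mathcal M$ and $|p'-p|\le\rho_2$.

Put $v_j=G^jp'-G^jp$ and $b_j=\beta(G^jp)$. As long as $|v_j|\le\rho_2$, we have
$$v_{j+1}=\bigl(Dg(b_j)\oplus I+o(1)\bigr)v_j,\qquad b_{j+1}=g(b_j)+o(1),$$
where the errors tend to zero with $\rho_2$ and $\delta_*$. By (3), if the first inequality of (6) fails for $v_j$, then it fails for $v_{j+1}$, and $|\Pi^uv_{j+1}|\ge2|\Pi^uv_j|$.

So failure at $j=0$ produces an index $j$ with
$$\rho_2<|v_j|\le K\rho_2,\qquad|\Pi^uv_j|\ge\tfrac\vartheta2|v_j|.$$
But both endpoints of $v_j$ are within $\rho_1$ of the $C^1$ manifold $N\times\mathbb R^{2\ell}$. This gives $|\Pi^uv_j|\le o(\rho_2)+K\rho_1$, a contradiction. The second inequality follows in the same way from $G^{-1}$. This proves the claim.

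By the choice of $\vartheta$, two points of $\mathcal M$ with the same base coincide. Together with Step 1, this shows that $\mathcal M$ is a graph over $N\times\mathbb R^{2\ell}$ of height $O(\delta_1)$. The graph is closed and has bounded height, so it is continuous.

**Step 3: smoothness and hyperbolicity.** Along orbits in $\mathcal M$, the cocycle $DG$ is uniformly close to a block-diagonal cocycle with dominated blocks. The cone criterion for dominated splittings gives a continuous invariant splitting $\hat E^s\oplus\hat E^c\oplus\hat E^u$ close to $E^s\oplus(TN\oplus\mathbb R^{2\ell})\oplus E^u$. For small $\delta_*$, it satisfies (3) with $\hat E^c$ as the middle bundle.

Let $v$ be a limit of normalized chords of $\mathcal M$ whose endpoints both tend to $p$. Each $DG^jv$ is a multiple of such a limit at $G^jp$, so it satisfies (6). A nonzero $\hat E^u$-component of $v$ would violate (6) as $j\to+\infty$. A nonzero $\hat E^s$-component would violate it as $j\to-\infty$. Thus $v\in\hat E^c_p$.

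The space $\hat E^c_p$ is complementary to the fibre $F_{\beta(p)}$. So, in a chart straightening the fibres, the graph function is strictly differentiable at every point. It is therefore $C^1$, and $T\mathcal M=\hat E^c$.

**Step 4: conclusion.** Let $\Phi_t$ be the flow of $\mathcal X$. For $p\in\mathcal M$ and $|t|\le T$, the $G$-orbit of $\Phi_tp$ stays in a tube of radius $O(\delta_1)<\rho_1$. So $\mathcal M$ is flow invariant. The splitting is also flow invariant, by uniqueness of dominated splittings with given dimensions.

Deck transformations preserve $\mathcal X$ and the tube, and they commute with the base projection. Hence the graph map descends to the required embedding $\iota$. Finally, choose $\mathcal O\subset\mathcal T_{\rho_1}$ so that $X'=X_{st}$ and $\chi=1$ on $\mathcal O$. ∎

## 5. Proof of Theorem 3

We use the following standard facts. See [Fa], and [FS2, DZ] for continuous potentials.

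- **(W1)** Minimizers exist. The functions $h^t$, $t\ge1$, are uniformly bounded and equicontinuous. The barrier $h$ satisfies the triangle inequality, and each $h(z,\cdot)$ is a weak KAM solution.
- **(W2)** Two weak KAM solutions that agree on $\mathcal A$ are equal.
- **(W3)** $-\alpha(c)$ is the minimum of $\int(L-c\cdot v)\,d\mu$ over closed probability measures.

Put $w=4\delta_0$. By Lemma 6, $\operatorname{osc}W\le w$.

**Proof of (a).** We have $c\cdot v=\bar c\cdot v^{st}+\hat c\cdot\dot y$. Every curve in $\mathbb T^m$ has a lift with $\dot y=\hat c$, starting at any prescribed point of the initial fibre. Projecting and lifting curves in (1) shows that
$$\lambda:=\alpha_{st}(\bar c)+\tfrac12|\hat c|^2-\alpha(c)\in[\min W,\max W].$$
This proves (a). It also gives
$$L-c\cdot v+\alpha(c)=\bigl(L_{st}-\bar c\cdot v^{st}+\alpha_{st}(\bar c)\bigr)+\tfrac12|\dot y-\hat c|^2+(W-\lambda),\tag{7}$$
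with $|W-\lambda|\le w$.

**Proof of (c).** Projecting and lifting in (7) gives
$$\Bigl|\min_{\mathrm{pr}\,z'=x'}h^t(z,z')-h^t_{st}(\mathrm{pr}\,z,x')\Bigr|\le tw.$$
Insert this into the identity $\underline u(x')=\min_z\bigl[u(z)+\min_{\mathrm{pr}\,z'=x'}h^t(z,z')\bigr]$.

**Proof of (d).** As in [KZ], integrate (7) against $\mu$. The left side has integral zero. The projection of $\mu$ is closed, so the first two terms on the right have nonnegative integrals. Each integral is therefore at most $w$. Now apply Jensen's inequality to the second term, and (W3) for $(L_{st},c')$ to the first.

**Proof of (b).** For $\xi\in\mathbb R^\ell$, write $z+\xi$ for translation by $\xi$ in $y$. Put
$$\sigma(\tau)=\sup_{z,\ |\xi|\le\tau}\,[W(z+\xi)+W(z-\xi)-2W(z)]\le2w.$$
Take a calibrated curve $\gamma:[0,T]\to\mathbb T^d$ ending at $z$, and compare it with the two curves $\gamma(t)\pm t\xi/T$. All three have the same starting point and the same strong component. When the two comparisons are added, the terms linear in $\xi$ cancel:
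$$u(z+\xi)+u(z-\xi)-2u(z)\le\frac{|\xi|^2}T+T\sigma(|\xi|).$$
Optimizing over $T$ gives
$$u(z+\xi)+u(z-\xi)-2u(z)\le2|\xi|\sqrt{\sigma(|\xi|)}.\tag{8}$$

Let $z$ minimize $u$ on a fibre. Every point of that fibre has the form $z+\xi$ with $|\xi|\le\Delta$. Since $u(z-\xi)\ge u(z)$, we get
$$u(z+\xi)-u(z)\le2\Delta\sqrt{2w}\le6\Delta\sqrt{\delta_0}.$$

**Proof of (e).** The oscillation bound follows from (b), (2) and Lemma 7.

For the Lipschitz bound, fix $z$ and put $s(\xi)=(u(z)-u(z+\xi))/|\xi|$. Inequality (8), centred at $z+\xi$, reads
$$s(\xi)\le s(2\xi)+\sqrt{\sigma(|\xi|)}.$$
Let $j_*\ge0$ be the first integer with $2^{j_*}|\xi|\ge\Delta$. Iterating and using (b), we obtain
$$s(\xi)\le6\sqrt{\delta_0}+\sum_{0\le j<j_*}\sqrt{\sigma(2^j|\xi|)}.$$
Lemma 6 and (2) give $\sigma(\tau)\le CM^{-r}(M\tau)^{\min(r,1)}$. Since $M\Delta\le C$, the geometric sum is at most $CM^{-r/2}$.

**Proof of (f).** We may assume $w>0$. If $\delta_0=0$, run the argument with any small $w>0$ and let $w\to0$.

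Let $\mathcal H(x,p)$ be the strong Hamiltonian at momentum $\bar c+p$, minus $\alpha_{st}(\bar c)$. Put $\mathsf d(x)=\operatorname{dist}(x,\mathcal A_{st})$. Fix $a_0\in\mathcal A_{st}$ and set
$$u^-=h_{st}(a_0,\cdot),\qquad u^+=-h_{st}(\cdot,a_0).$$
There is one static class, so we may take $u_{st}=u^-$.

By standard Tonelli theory [Fa], the functions $u^-$, $-u^+$ and $h^t_{st}$ for $t\ge1$ are uniformly semiconcave. The difference $u^--u^+$ is nonnegative and vanishes exactly on $\mathcal A_{st}$, where both functions are differentiable. A nonnegative semiconcave function grows at most quadratically from a zero. Hence
$$0\le u^--u^+\le K_0\mathsf d^2.$$

*Step 1: a quadratically strict subsolution* (compare [Be1]). Let $x$ be a point near $\mathcal A_{st}$ where $u^-$ and $u^+$ are differentiable. The backward orbit of $(x,\bar c+du^-(x))$ is calibrated by $u^-$ and has critical energy. The function $u^--u^+$ is nondecreasing in time along it, so its projection stays near $\mathcal A_{st}$.

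The endpoints of backward calibrated orbits form a compact subset of phase space. Over $\mathcal A_{st}$, this subset is the hyperbolic orbit. So our backward orbit stays near the hyperbolic orbit, and hence lies in its local unstable manifold. Likewise, $(x,\bar c+du^+(x))$ lies in the local stable manifold.

These two manifolds meet transversally, within the energy level in the periodic case. Therefore $|du^--du^+|\ge\kappa_1\mathsf d$ almost everywhere near $\mathcal A_{st}$, for some $\kappa_1>0$. Since $\mathcal H$ is quadratic in $p$, we also have, almost everywhere,
$$\mathcal H\bigl(x,\tfrac12(du^-+du^+)\bigr)=-\tfrac18|du^--du^+|^2.$$

By [FS1] there is $g_1\in C^1$ with $\mathcal H(x,dg_1)\le0$, and with strict inequality off $\mathcal A_{st}$. Normalize $g_1(a_0)=0$ and put $g=\frac14(u^-+u^+)+\frac12g_1$. By convexity, for some $\kappa>0$,
$$\mathcal H(x,dg)\le-\kappa\mathsf d^2\quad\text{a.e.}$$
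Since $g$ is a subsolution vanishing at $a_0$, we have $u^+\le g\le u^-$. Thus $\phi:=u^--g$ satisfies $0\le\phi\le K_0\mathsf d^2$.

*Step 2: a comparison function.* Put
$$e=\frac{4K_0w}\kappa,\qquad\psi=u^--e\log(1+\phi/e),\qquad O=\{K_0\mathsf d^2\le e\}.$$
Then
$$0\le u^--\psi\le Kw\log(1/w).\tag{9}$$
The differential $d\psi$ is a convex combination of $du^-$ and $dg$, with weight $e/(e+\phi)$ on $dg$. Hence
$$\mathcal H(x,d\psi)\le-\frac{e\kappa\mathsf d^2}{e+K_0\mathsf d^2}\quad\text{a.e.}$$
Outside $O$, the right side is at most $-2w$. Mollifying $\psi$ and using Fenchel's inequality gives
$$\mathbb A_{st}(\gamma|_{[-t,0]})\ge\psi(\gamma(0))-\psi(\gamma(-t))+2wt\tag{10}$$
for every curve that avoids $O$ on $(-t,0]$.

*Step 3: reduction to $O$.* Put $Z=\underline u-u^-$. Follow a $u^-$-calibrated curve backward from any point $x$. By (9) and (10), it reaches $O$ within time $K\log(1/w)$. Part (c) then gives
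$$Z(x)\le\max_OZ+Kw\log(1/w).$$

Next follow a $u$-calibrated curve $\gamma$ backward from any $z\in\mathbb T^d$. Until its projection reaches $O$, (7) and (10) give
$$(u-\psi\circ\mathrm{pr})(z)\ge(u-\psi\circ\mathrm{pr})(\gamma(-t))+wt.$$
Since $u-\psi\circ\mathrm{pr}$ is bounded, the projection does reach $O$. Using (9), we conclude that
$$Z\ge\min_OZ-Kw\log(1/w).$$

*Step 4: the oscillation on $O$.* Given $x,x'\in O$, choose nearest points $a,a'\in\mathcal A_{st}$. The Aubry orbit joins $a$ to $a'$ in some time $t\in[1,K]$. The function
$$(x,x')\mapsto h^t_{st}(x,x')+u^-(x)-u^+(x')$$
is nonnegative, uniformly semiconcave, and zero at $(a,a')$. Its value at our pair is therefore at most $Kw$. By (c) and $u^+\le u^-$,
$$\underline u(x')-\underline u(x)\le h^t_{st}(x,x')+tw\le u^-(x')-u^-(x)+Kw.$$
So $\operatorname{osc}_OZ\le Kw$. Step 3 and part (b) finish the proof. ∎

## 6. Proof of Theorem 4

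We have $\delta_{0,i}\le\|f_i-f\|_\infty+E_{M_i}(f)\to0$. By Lemma 7, the diameters $\Delta_i$ are bounded.

In the fixed coordinates $\varphi^{st}$, the $i$-th strong Lagrangian differs from the limiting one by $o(1)(1+|v^{st}|^2)$. Strong minimizers on $[0,t]$ satisfy $\int|v^{st}|^2\le K(t+1/t)$, by comparison with straight segments. It follows that $\alpha_{st,i}\to\alpha_{st}$ locally uniformly, and that $h^t_{st,i}\to h^t_{st}$ uniformly for each $t$.

**Proof of (a).** By Theorem 3(c), $\|\mathcal L^t_{st}\underline u_i-\underline u_i\|_\infty\to0$ for each $t$. The range of $\mathcal L^1_{st}$ is equicontinuous, and $u_i-\underline u_i\circ\mathrm{pr}\to0$ by Theorem 3(b). With the normalization, this gives precompactness. Every limit of $\underline u_i$ is fixed by all $\mathcal L^t_{st}$.

**Proof of (e).** Pass to the limit in Theorem 3(d).

For the remaining parts we use the following observation.

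> **(∗)** Suppose $u_i\to u_*\circ\mathrm{pr}$, and the $u_i$-defects of curves $\gamma_i:\mathbb R\to\mathbb T^d$ tend to zero on each compact interval. Then a subsequence of $\mathrm{pr}\,\gamma_i$ converges locally uniformly to a $u_*$-calibrated curve.

Indeed, (7) gives
$$\mathbb A_{st,i}(\mathrm{pr}\,\gamma_i|_{[a,b]})\le u_i(\gamma_i(b))-u_i(\gamma_i(a))+o(1).$$
So the projections are locally bounded in $H^1$. Weak compactness and lower semicontinuity of the action give a limit curve with nonpositive, hence zero, defect.

**Proof of (b).** Apply (a) and (∗) to calibrated curves through $z_i$.

**Proof of (c).** We adapt the recurrence argument of [Be2, FFR]. Choose solutions with $u_i\to u_*\circ\mathrm{pr}$ along a subsequence.

Since $z_i\in\mathcal A_i$, there is a loop $\gamma_i$ based at $z_i$ with period at least $i$ and action at most $1/i$. Extend it periodically. Defects are nonnegative and additive, and the defect over one period is at most $1/i$. Hence (∗) applies to arbitrary time translates of the $\gamma_i$.

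First, (∗) gives a calibrated curve $\gamma$ with $\gamma(0)=x$. Let $a$ and $b$ be accumulation points of $\gamma$ at $-\infty$ and $+\infty$. Such points belong to $\mathcal A_{st}$: apply calibration and (W1) between widely separated returns. The same reasoning gives
$$u_*(b)-u_*(a)\ge h_{st}(a,x)+h_{st}(x,b).$$

The function $F=u_*-h_{st}(b,\cdot)$ is nondecreasing along every $u_*$-calibrated curve. If $x\notin\mathcal A_{st}$, then
$$F(b)-F(a)\ge h_{st}(x,b)+h_{st}(b,a)+h_{st}(a,x)\ge h_{st}(x,x)>0.$$
By hypothesis, there is a nondegenerate interval $[s,s']\subset(F(a),F(b))$ disjoint from the compact set $F(\mathcal A_{st})$.

For large $i$, the periodic function $F(\mathrm{pr}\,\gamma_i)$ takes values below $s$ and above $s'$. So on some interval $[t_i,t_i']$ it passes from $s'$ down to $s$ while staying in $[s,s']$. Apply (∗) to $\gamma_i(t_i+\cdot)$. Along a subsequence, one of two cases occurs.

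- If $t'_i-t_i$ is bounded, then $F$ drops from $s'$ to $s$ along a calibrated curve. This is impossible.
- If $t'_i-t_i\to\infty$, then a calibrated curve stays in $F^{-1}[s,s']$ for all positive times. Its accumulation points lie in $\mathcal A_{st}$, contradicting the choice of $[s,s']$.

Therefore $x\in\mathcal A_{st}$.

**Proof of (d).** By (4) and (c), $x\in\mathcal A_{st}$. The solution $h_i(z_i,\cdot)$ vanishes at $z_i$. By (a), these solutions form a precompact sequence, and each limit comes from a strong solution vanishing at $x$. By (4) and (W2), the only such solution is $h_{st}(x,\cdot)$. ∎

**Remark.** This proof uses only the convergence of the strong systems, $\|W_i\|_\infty\to0$, and Lemma 7. It therefore also applies to the abstract dominant Hamiltonians of [KZ, Theorem 2.4]. There it replaces the hypothesis $q>2(d-m)$ by $q>0$, and it needs no ordering of the weak basis vectors.

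## 7. Proof of Theorem 5

Take $H_0=\frac12|p|^2$ and pairwise coprime integers $M=M_1<\dots<M_\ell$. With $\mathbf e_i$ the coordinate vectors, put
$$k_i=\mathbf e_i\ \ (i\le m),\qquad k_{m+j}=M_j\mathbf e_{m+j}+\mathbf e_{n+1},\qquad p_0=-\sum_j\mathbf e_{m+j}/M_j.$$

If $\sum_j a_jk_{m+j}$ is integral, then $a_j\in M_j^{-1}\mathbb Z$ and $\sum_j a_j\in\mathbb Z$. Coprimality forces every $a_j\in\mathbb Z$. Hence $\Lambda$ is irreducible. The shortest vector of $\Lambda\setminus\Lambda^{st}$ has sup norm $M$, and (R) holds for large $M$. The coordinates are $x=\varphi^{st}$ and $y_j=\varphi_{m+j}/M_j$.

Let
$$V(x)=\frac1{4\pi^2}\sum_{i\le m}(1-\cos2\pi x_i).$$
For $\bar c=0$, the strong Aubry set is the equilibrium $N=\{(0,0)\}$, whose eigenvalues are $\pm1$.

**First family.** Take
$$f=-V(\theta_1,\dots,\theta_m)-b\cos2\pi(M\theta_{m+1}+t),\qquad b=M^{-r}.$$
This family is bounded in $C^r$. The slow system is a product, with $W=b\cos2\pi My_1$.

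At $c=0$ we have $\alpha(0)-\alpha_{st}(0)=b=M^{-r}$. One weak KAM solution is $u=u_{st}(x)+g(y_1)$, where $g$ is the distance from $1/(2M)$ on $\mathbb R/M^{-1}\mathbb Z$ in the Jacobi metric
$$\sqrt{2(W+b)}\,|dy_1|=2\sqrt b\,|\cos\pi My_1|\,|dy_1|.$$
Therefore
$$\operatorname{osc}g=\tfrac2\pi M^{-1-r/2},\qquad\operatorname{Lip}g=2M^{-r/2}.$$
So the rates in Theorem 3(a), (e) and (f) are attained.

At an equilibrium with $x=0$ and $y_1=1/(2M)$, the weak eigenvalues include $\pm2\pi M\sqrt b$. After any $C^2$ coordinate change that keeps the strong variables, the Jacobian at this point is block triangular, and its weak block has the same eigenvalues. Hence
$$\sup\|D\tilde X-D(X_{st},0)\|\ge2\pi M\sqrt b=2\pi M^{-(r-2)/2}.\tag{11}$$

**Second family.** Replace the phase by $M\theta_1+M\theta_{m+1}+t$. Then $W=b\cos2\pi M(x_1+y_1)$, and
$$\|W_x\|_\infty=2\pi bM=2\pi M^{1-r}.\tag{12}$$
This attains the rate in Theorem 1(a).

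Let $r>2$, and let $\varrho$ be the supremum of $|(x,\dot x)|$ on the invariant graph of Theorem 2. We know that $\varrho\le KbM$. Take the orbit on this graph with $y_1(0)=1/(4M)$ and $\dot y(0)=0$.

Since $|\ddot y_1|\le2\pi bM$ and $bM^2\to0$, we have $M(x_1+y_1)=\frac14+o(1)$ on $[0,1]$. Thus
$$\ddot x_1=V_{x_1}-2\pi bM(1+o(1)).$$
Integrating over $[0,1]$ and using $|V_{x_1}|\le\varrho$ gives $3\varrho\ge2\pi bM(1+o(1))$. So the displacement has exact order $M^{1-r}$. This completes (a).

**The thresholds.** Take
$$f=-V-\sum_{\nu\ge1}4^{-\nu}\cos2\pi(2^\nu\theta_{m+1}+t).$$
The series converges in $C^r$ for every $r<2$. For $M=2^\nu$, only its $\nu$-th term has frequency in $\Lambda$. The slow system is therefore that of the first family with $b=M^{-2}$. The eigenvalue argument in (11) shows that the error in the Jacobian is at least $2\pi$ for every $\nu$.

A manifold as in Theorem 2 would contain the invariant manifold $N\times T\mathbb T^\ell$, which has the same dimension. At the equilibrium above, it would have tangential eigenvalues $\pm2\pi$ and normal eigenvalues $\pm1$. This contradicts normal hyperbolicity.

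Finally, use the phases of the second family with coefficients $2^{-\nu}$. The resulting $f$ lies in $C^r$ for every $r<1$. By (12) with $b=1/M$, the error in the strong component equals $2\pi$ for every $\nu$. ∎
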